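\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dv}{div}

\title{Newton's lemma for surface area and for spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed smooth hypersurface in $\R^n$, we study when the {\it area} cut off by a hyperplane is an algebraic function. This never happens for even $n$. For $n=3$, and for convex hypersurfaces in every odd dimension, it happens only for {\it round spheres}. Non-convex examples exist for all odd $n\geq 5$. Moreover, in hyperbolic space and in the hemisphere no smooth convex body has an algebraic cut-off volume, and in odd dimensions only geodesic balls have algebraic section volumes.
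\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and contribution}
Lemma XXVIII of Newton's {\it Principia} \cite{Newton} makes two assertions about a smooth plane oval: neither the area nor the length of the arc cut off by a line is an algebraic function of the line. In three-space both assertions fail for the ball. By two theorems of Archimedes, the volume of a spherical segment is a cubic polynomial in its height, and its curved area is proportional to its height. Between 1987 and 1990, V.~I.~Arnold asked how the first assertion extends to higher dimensions \cite[Problems 1987-14, 1988-13, 1990-27]{Arnold}. For convex bodies the answer is now known, by work of V.~A.~Vassiliev in even dimensions and of J.~Shan in odd dimensions.

\begin{thm}[\cite{AV,V15,Shan}]\label{known}
The volume cut off from a convex body with $C^\infty$ boundary in $\R^n$, $n\geq2$, is an algebraic function of the hyperplane if and only if $n$ is odd and the body is an ellipsoid.
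\end{thm}

The same questions arise for Newton's second assertion, that is, for surface area, and also for volume in non-Euclidean geometry. We know of no earlier treatment of either.

Let us recall some related work; a survey is given in \cite{ABKVY}. Vassiliev's theorem in even dimensions does not need convexity \cite{V15}. In odd dimensions $n\geq5$ he found tubes whose volume functions have only finitely many branches \cite{V20}. M.~Agranovsky introduced the bodies whose section volumes are polynomial in the offset of the hyperplane \cite{Ag1}, and treated algebraic volume functions without real singular points \cite{Ag2}. A.~Koldobsky, A.~Merkurjev and V.~Yaskin proved that the smooth convex bodies of the first class are ellipsoids \cite{KMY}. J.~Boman extended this to Radon transforms of distributions \cite{Boman}.

Theorem \ref{known} does not decide the area problem. The area form is in general rational only on a double cover of the complexified boundary, and it changes sign between the two sheets. A tangent hyperplane then produces two vanishing cycles, of which the area sees only the difference and the volume only the sum.

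We handle this by proving a rigidity theorem for an {\it arbitrary} algebraic density. It determines the body, and it also forces the density to be rational. The second conclusion is what singles out spheres among ellipsoids. A separate argument shows that, for convex bodies, no algebraic dependence on the direction of the hyperplane has to be assumed.

\subsection{Set-up}
Throughout, $n\geq2$ and ``smooth'' means $C^\infty$. A function $f$ on a subset of $\R^k$ is {\it algebraic} if $F(z,f(z))\equiv0$ for some nonzero polynomial $F$. For $\xi\in\R^n\setminus\{0\}$ we put
\[
\ell_\xi(x)=\xi\cdot x,\qquad H_{\xi,t}=\{\ell_\xi=t\}.
\]
If $\mu$ is a compactly supported measure on $\R^n$, then $\rho_\mu(\xi,\cdot)$ denotes the push-forward $(\ell_\xi)_*\mu$, identified with its density wherever it has a continuous one.

\begin{definition}
Let $M\subset\R^n$ be a compact connected smooth embedded hypersurface without boundary, with area measure $\sigma$, and let
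\[
S_M(\xi,t)=\sigma\big(M\cap\{\ell_\xi\geq t\}\big).
\]
We call $M$ \textbf{area-integrable} if $S_M(\xi,\cdot)$ is algebraic for almost every $\xi\in\Sph^{n-1}$.
\end{definition}

This holds in particular if $S_M$ is algebraic in all of its variables, which is the condition in Arnold's problems. For convex bodies an even weaker hypothesis will do. A subset of $\Sph^{n-1}$ is {\it thin} if it is covered by the zero sets of countably many nonzero homogeneous polynomials. A thin set is meagre and has measure zero.

A {\it smooth convex body} is a compact convex set $K$ with nonempty interior and smooth boundary $M=\partial K$. We write $\nu$ for the outer unit normal and $h$ for the support function. The hyperplanes meeting the interior of $K$ are parametrized by the connected open set
\[
\mathcal O=\{(\xi,t):\xi\neq0,\ t\in I_\xi\},\qquad I_\xi=(-h(-\xi),h(\xi)).
\]
All of them are transversal to $M$.

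For $\kappa\in\{0,1,-1\}$ we put $s=1+\kappa|x|^2$ and
\begin{equation}\label{model}
\mathbb M^n_\kappa=\{x\in\R^n:s>0\},\qquad\text{with the metric}\quad \frac{|dx|^2}{s}-\kappa\frac{(x\cdot dx)^2}{s^2}.
\end{equation}
This is Euclidean space, the open hemisphere, or hyperbolic space. In these models, totally geodesic hyperplanes and convex bodies are the usual ones. For $K\subset\mathbb M_\kappa^n$, let $V_\kappa(\xi,t)$ be the volume of $K\cap\{\ell_\xi\geq t\}$ and let $A_\kappa(\xi,t)$ be the $(n-1)$-volume of $K\cap H_{\xi,t}$, both in the metric \eqref{model}.

\subsection{Main results}
The first step recovers an algebraic equation for the body from information in the variable $t$ alone.

\begin{thm}{\rm(= Theorem \ref{semialg})}
Let $\mu$ be a finite positive measure whose support has a convex body $K$ as its convex hull. If $\rho_\mu(\xi,\cdot)$ is a continuous algebraic function on $I_\xi$ for a non-thin set of directions $\xi$, then $K$ is semialgebraic.
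\end{thm}

The natural densities on the boundary are then Nash functions, that is, smooth semialgebraic functions. For these we prove the following theorem, on which all our odd-dimensional characterizations rest.

\begin{thm}{\rm(= Theorem \ref{master})}
Let $n$ be odd, let $K$ be a smooth semialgebraic convex body, and let $g\neq0$ be a Nash function on $M=\partial K$. There is a thin set $\mathcal T$ with the following property. Let $\xi\notin\mathcal T$, and let $\omega$ be a polynomial $(n-1)$-form whose restriction to $M$ is nonzero at the maximum point of $\ell_\xi$. If $\rho_{g\omega}(\xi,\cdot)$ is algebraic on $I_\xi$, then $K$ is an ellipsoid and $g$ is rational on $M$.
\end{thm}

Picard--Lefschetz theory and the semisimplicity of monodromy are also the tools of \cite{Shan}, and we claim no priority for their use in Arnold's problem. Here they are applied to a covering on which several cycles vanish at once. The outcome for surface area is as follows.

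\begin{thm}{\rm(= Theorem \ref{area})}
\begin{enumerate}
\item If $n$ is even, there is no area-integrable hypersurface in $\R^n$.
\item If $n=3$, or if $n$ is odd and $M$ is convex, then $M$ is area-integrable if and only if it is a round sphere.
\item For every odd $n\geq5$ there is a non-convex $M\subset\R^n$ for which $S_M$ is algebraic in all of its variables.
\end{enumerate}
\end{thm}

In the convex case we show more (Theorem \ref{curv}). Unless $M$ is a sphere, even $\partial_tS_M(\xi,\cdot)$ is transcendental for $\xi$ outside a thin set, and the same holds for every curvature measure of even order. In spaces of constant curvature we obtain two further results.

\begin{thm}{\rm(= Theorem \ref{sections})}
Let $n$ be odd and let $K\subset\mathbb M_\kappa^n$ be a smooth convex body. Then $A_\kappa(\xi,\cdot)$ is algebraic for a non-thin set of directions if and only if $K$ is an ellipsoid {\rm(}for $\kappa=0${\rm)} or a geodesic ball {\rm(}for $\kappa=\pm1${\rm)}.
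\end{thm}

The case $\kappa=0$ contains both the characterization of polynomially integrable convex bodies in \cite{KMY} and the odd-dimensional part of Theorem \ref{known}. For cut-off volumes, nonzero curvature removes the Archimedean exception altogether.

\begin{thm}{\rm(= Theorem \ref{curvedvolume})}
Let $\kappa=\pm1$ and $n\geq2$. There is no smooth convex body in $\mathbb M^n_\kappa$ for which $V_\kappa$ is an algebraic function of $(\xi,t)$.
\end{thm}

\subsection{Future direction}
We do not classify the non-convex area-integrable hypersurfaces for odd $n\geq5$. The monodromy argument of Section \ref{sec:nash} takes place near one point of the hypersurface, but the passage from polynomial integrals to ellipsoids uses convexity. The curvature measures of odd order are also left open. Their densities are rational on every ellipsoid, so Theorem \ref{master} does not distinguish spheres for them.

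\section{Preliminary}

\subsection{Nash functions}\label{sub:nash}
Nash functions and Nash manifolds are real analytic \cite[Proposition 8.1.8]{BCR}. We shall use the following standard fact.

\begin{lemma}\label{continuous}
A continuous algebraic function $f$ on an open semialgebraic set $U\subset\R^k$ is semialgebraic.
\end{lemma}

\begin{proof}
Let $F(z,f(z))=0$ with $F$ squarefree. Remove from $U$ the zeros of the leading coefficient and of the discriminant of $F$ in the last variable. On each of the finitely many remaining components, the real roots are disjoint continuous semialgebraic functions, and $f$ is one of them. The graph of $f$ is the closure in $U\times\R$ of these pieces.
\end{proof}

In particular, a smooth algebraic function on such a set is Nash. Its derivatives and its restrictions to line segments are again algebraic.

Let $K$ be a smooth semialgebraic convex body. Then $M=\partial K$ is a compact connected analytic hypersurface, so it contains no segment. Hence $\ell_\xi$ has a unique maximum point $a(\xi)$ on $M$. The complex-valued analytic functions on $M$ form a domain. Therefore the Zariski closure $Z\subset\P^n_\C$ of $M$ is an irreducible hypersurface, and every nonempty open subset of $M$ is Zariski dense in $Z$.

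We call a Nash function $g$ {\it rational on $M$} if $qg=p$ on $M$ for polynomials $p,q$ with $q|_M\neq0$. An analytic $(n-1)$-form $\Omega$ on $M$ is regarded as a signed measure. On $\mathcal O$ we have
\begin{equation}\label{GL}
\rho_\Omega(\xi,t)=\int_{M\cap H_{\xi,t}}\frac{\Omega}{d\ell_\xi},
\end{equation}
and this function is analytic in $(\xi,t)$ by transversality. We fix an interior point $x_*$ of $K$ and put
\begin{equation}\label{omega0}
\omega_0=\iota_{x-x_*}(dx_1\wedge\cdots\wedge dx_n),\qquad \omega_0|_M=\big((x-x_*)\cdot\nu\big)\,\sigma>0.
\end{equation}

\subsection{Periods and the Picard--Lefschetz formula}\label{sub:PL}
The facts in this subsection are classical; see \cite{AGV,V02}. Let $Y$ be a smooth projective variety of dimension $n-1$ and let $\pi:Y\to\P^n$ be a morphism. Let $B\subset Y$ be a simple normal crossing divisor containing the preimage $E$ of the hyperplane at infinity. Put $Y^\circ=Y\setminus B$.

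For a hyperplane $H$, let $Y_H=\pi^*H$ and $Y_H^\circ=Y_H\cap Y^\circ$. We say that $H$ is {\it transversal at} $p\in Y$ if a local equation of $Y_H$, restricted to the stratum of $(Y,B)$ through $p$, has a nonzero value or a nonzero differential at $p$. The hyperplanes that are transversal everywhere form a Zariski open set, over which the pairs $(Y_H,Y_H^\circ)$ form a locally trivial fibration.

Fix $\xi$ and write $\ell=\ell_\xi$ and $Y_t=Y_{H_{\xi,t}}$. Let $\Theta$ be a regular $(n-1)$-form on $Y^\circ$ and let $\gamma_t\in H_{n-2}(Y_t^\circ,\Q)$ be a flat family of classes. The period $\int_{\gamma_t}\Theta/d\ell$ is holomorphic in $t$, and Leray's residue formula gives
\begin{equation}\label{Leray}
\frac{d^N}{dt^N}\int_{\gamma_t}\frac{\Theta}{d\ell}=\frac{N!}{2\pi i}\int_{\tau(\gamma_t)}\frac{\Theta}{(\ell-t)^{N+1}}.
\end{equation}
Here $\tau(\gamma_t)\in H_{n-1}(Y^\circ\setminus Y_t,\Q)$ is the tube over $\gamma_t$. Its image in $H_{n-1}(Y\setminus Y_t,\Q)$ depends only on the image of $\gamma_t$ in $H_{n-2}(Y_t,\Q)$.

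Suppose that $H_{\xi,c}$ is transversal except at points $p_1,\ldots,p_d\in Y^\circ$, and that these are nondegenerate critical points of $\ell$. For $t\neq c$ near $c$, the hyperplane $H_{\xi,t}$ is transversal everywhere, and $Y_t^\circ$ contains disjoint vanishing spheres $\delta_1,\ldots,\delta_d$. On both $H_{n-2}(Y_t^\circ,\Q)$ and $H_{n-2}(Y_t,\Q)$, the monodromy around $c$ is
\begin{equation}\label{PL}
T=1\pm L,\qquad L\gamma=\sum_{i=1}^d\langle\gamma,\delta_i\rangle\,\delta_i,
\end{equation}
with a sign depending only on $n$. If $n$ is odd, the intersection form is skew-symmetric. Then $\langle\delta_i,\delta_j\rangle=0$ for all $i,j$, so $L^2=0$.

\subsection{Semisimplicity and biduality}
We need two general theorems.

\begin{thm}[{Deligne \cite[Th\'eor\`eme 4.2.6]{Deligne}}]\label{Deligne}
For a smooth projective family over a smooth connected complex algebraic variety, the monodromy representation on the rational {\rm(}co{\rm)}homology of a fibre is semisimple.
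\end{thm}

\begin{thm}[{Biduality, see \cite[Chapter 1]{GKZ}}]\label{bidual}
For an irreducible closed subvariety $W\subsetneq\P^n$, the dual variety $W^\vee$ is irreducible of dimension at most $n-1$, and $(W^\vee)^\vee=W$. If $W^\vee$ is a hypersurface, a general $H\in W^\vee$ is tangent to the smooth locus of $W$ at exactly one point, and the tangency is nondegenerate.
\end{thm}

\section{Consequences of the moment conditions}
For a compactly supported measure $\mu$, the moments
\[
m_k(\xi)=\int t^k\,d\big((\ell_\xi)_*\mu\big)=\int(\xi\cdot x)^k\,d\mu(x)
\]
are polynomials in $\xi$. This section draws two conclusions from this fact.

\subsection{Algebraicity of the boundary}
A differential equation for a function gives linear relations among its moments, as in \cite{Batenkov}. We use these relations with $\xi$ as a parameter.

\begin{thm}\label{semialg}
Let $\mu$ be a finite positive measure whose support has a convex body $K$ as its convex hull. If $\rho_\mu(\xi,\cdot)$ is a continuous algebraic function on $I_\xi$ for a non-thin set of directions $\xi$, then $K$ is semialgebraic.
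\end{thm}

\begin{proof}
Regard $\rho_\xi=\rho_\mu(\xi,\cdot)$ as a distribution on $\R$, and let $\xi$ be one of the given directions. All branches of an algebraic function are annihilated by one nonzero linear differential operator with polynomial coefficients. This operator sends $\rho_\xi$ to a distribution with finite support, which is in turn annihilated by a nonzero polynomial. Hence for some $N$ there are real numbers $c_{ab}$, not all zero, with
\begin{equation}\label{ode}
\sum_{0\leq a,b\leq N}c_{ab}\,t^a\partial_t^b\rho_\xi=0\quad\text{on }\R.
\end{equation}

A compactly supported distribution vanishes if and only if its moments do. For any $\xi$, equation \eqref{ode} is therefore equivalent to
\begin{equation}\label{linear}
\sum_{a,b}c_{ab}\,(-1)^b\,b!\binom{k+a}{b}m_{k+a-b}(\xi)=0\qquad\text{for all }k\geq0,
\end{equation}
where the terms with $b>k+a$ are zero. Let $\mathcal Z_N\subset\R^n$ be the set of $\xi$ for which this linear system has a nonzero solution. It is the common zero set of the maximal minors, so it is algebraic. Rescaling $t$ in \eqref{ode} shows that it is a cone.

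The union of the $\mathcal Z_N$ contains a non-thin set of directions, so $\mathcal Z_N=\R^n$ for some $N$. Then \eqref{linear} has a nonzero solution with $c_{ab}\in\R[\xi]$, and with these coefficients \eqref{ode} holds for every $\xi$.

Let $Q(\xi,t)$ be the coefficient of the highest derivative occurring in this operator. It is a nonzero polynomial. Suppose that $Q(\xi,h(\xi))\neq0$ for some $\xi\neq0$. Near $t=h(\xi)$, the distribution $\rho_\xi$ then solves a nonsingular linear equation, so it is an analytic function there. It vanishes for $t>h(\xi)$, hence in a neighbourhood of $h(\xi)$. But $h(\xi)$ lies in its support, because $\mu$ is positive.

Thus $Q(\xi,h(\xi))=0$ for all $\xi$. By Lemma \ref{continuous}, $h$ is semialgebraic, and so is $K=\{x:\xi\cdot x\leq h(\xi)\text{ for all }\xi\}$.
\end{proof}

\subsection{Polynomial integrals}
The first conclusion of the next proposition is a special case of Boman's theorem \cite{Boman}, which extends \cite{KMY} and is also proved by means of moments. We include a short proof for our situation.

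\begin{prop}\label{poly}
Let $n$ be odd, let $K$ be a smooth semialgebraic convex body, and let $\Omega\neq0$ be an analytic $(n-1)$-form on $M$. Suppose that $\partial_t^N\rho_\Omega=0$ on $\mathcal O$ for some $N\geq1$. Then $K$ is an ellipsoid. In affine coordinates $u$ in which $M=\Sph^{n-1}$, the form $\Omega$ is a polynomial multiple of the round area form $du$.
\end{prop}

\begin{proof}
Put $h_+=h(\xi)$ and $h_-=-h(-\xi)$. The measure $(\ell_\xi)_*\Omega$ has no atoms at $h_\pm$, and between these points its density is a polynomial $\rho$ of degree less than $N$. For large $|t|$ consider
\[
G(\xi,t)=\int_M\frac{\Omega}{(t-\xi\cdot x)^{N+1}}=\sum_{k\geq0}\binom{k+N}{N}m_k(\xi)\,t^{-k-N-1}.
\]
Integration by parts gives
\[
G(\xi,t)=\sum_{j=0}^{N-1}(-1)^j\frac{(N-j-1)!}{N!}\left(\frac{\rho^{(j)}(h_+)}{(t-h_+)^{N-j}}-\frac{\rho^{(j)}(h_-)}{(t-h_-)^{N-j}}\right).
\]
Since $\Omega\neq0$, some $m_k$ is a nonzero polynomial. So $\rho\neq0$ for general $\xi$, and then the poles of $G(\xi,\cdot)$ are exactly $h_+$ and $h_-$.

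For every real $\xi\neq0$, the Hankel matrix of the coefficients of $G$ has rank at most $2N$. The same bound then holds over the field $\R(\xi)$. By Kronecker's criterion, $G=F/Q$ with coprime $F,Q\in\R(\xi)[t]$ and $Q$ monic. The monic squarefree part $Q_0$ of $Q$ specializes to $(t-h_+)(t-h_-)$ for general $\xi$.

We show that $Q_0\in\R[\xi][t]$, by the argument of Fatou's lemma on rational power series. Let $p\in\R[\xi]$ be irreducible, and extend the $p$-adic absolute value of $\R(\xi)$ to a complete algebraically closed field. The coefficients of the series $G$ have absolute value at most $1$, so $G$ converges for $|t|_p>1$. Since $QG=F$ and $F$ is coprime to $Q$, the polynomial $Q$ has no root there. Hence the coefficients of $Q_0$ are $p$-integral for every $p$, as claimed.

It follows that $h_++h_-$ and $(h_+-h_-)^2$ are polynomials in $\xi$. They are positively homogeneous of degrees $1$ and $2$, and the second is positive for $\xi\neq0$. Thus $h(\xi)=x_0\cdot\xi+\sqrt{q(\xi)}$ with a positive definite quadratic form $q$, and $K$ is an ellipsoid.

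The hypothesis is affinely invariant, so we may now take $M=\Sph^{n-1}$ and $\Omega=f\,du$. For a unit vector $\xi$, let $f_\xi(t)$ be the mean of $f$ over $M\cap H_{\xi,t}$. Then
\[
\rho_\Omega(\xi,t)=|\Sph^{n-2}|\,(1-t^2)^{(n-3)/2}f_\xi(t).
\]
Since $n$ is odd, $f_\xi$ is rational with poles at most at $\pm1$. It is bounded on $(-1,1)$, so it is a polynomial of degree less than $N$.

Let $C_k$ be the Gegenbauer polynomials, which are orthogonal for the weight $(1-t^2)^{(n-3)/2}$. For $k\geq N$ we obtain
\[
\int_{\Sph^{n-1}}f(u)\,C_k(\xi\cdot u)\,du=\int_{-1}^1C_k(t)\,\rho_\Omega(\xi,t)\,dt=0.
\]
Up to a nonzero constant, the left side is the value at $\xi$ of the degree $k$ spherical harmonic component of $f$ \cite[Chapter IV, \S2]{SW}. So $f$ is a finite sum of spherical harmonics.
\end{proof}

The rationality of a density will be used through the following observation.

\begin{lemma}\label{sqrt}
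Let $M$ be an ellipsoid and let $q$ be a polynomial of degree at most $2$ which is positive on $M$. If $\sqrt q$ is rational on $M$, then it is the restriction of an affine function.
\end{lemma}

\begin{proof}
We may assume $M=\Sph^{n-1}$. The domain $R=\R[u]/(|u|^2-1)$ is regular, hence integrally closed, so $\sqrt q\in R$. The graded ring of $R$ for the degree filtration is $\R[u]/(|u|^2)$, which is a domain. Therefore $2\deg\sqrt q=\deg q\leq2$.
\end{proof}

\section{Nash densities in odd dimensions}\label{sec:nash}
In this section $n\geq3$ is odd, $K$ is a smooth semialgebraic convex body, and $g\neq0$ is a Nash function on $M=\partial K$.

\subsection{The covering and its general tangent hyperplanes}
The function $g$ generates a finite extension of the function field $\C(Z)$, say of degree $d$. By resolution of singularities, this extension has a smooth projective model $Y$ with a morphism $\pi:Y\to Z\subset\P^n$ and a simple normal crossing divisor $B$ that contains $E$ and the poles of $g$. We use the notation of Section \ref{sub:PL}.

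Choose a dense smooth Zariski open set $Z_0\subset Z$ over which $\pi$ is finite and \'etale, with $\pi^{-1}(Z_0)\subset Y^\circ$. Near a point $a\in M\cap Z_0$, the variety $Z$ is the complexification of $M$. The $d$ sheets of $\pi$ turn $g$ into holomorphic germs $g_1,\ldots,g_d$ on $Z$ at $a$. These are the roots of the minimal polynomial of $g$, so we may number them so that $g_1$ restricts to the given function on $M$.

\begin{lemma}\label{general}
There is a thin set $\mathcal T$ such that the following hold for every unit vector $\xi\notin\mathcal T$, with $a=a(\xi)$ and $c=h(\xi)$.
\begin{enumerate}
\item The point $a$ lies in $Z_0$ and is a nondegenerate critical point of $\ell_\xi|_{Z_0}$.
\item The hyperplane $H_{\xi,c}$ is transversal at all points of $Y$ other than the $d$ points over $a$.
\item If $n_i\in\Q$ and $\sum n_ig_i(a)=0$, then $\sum n_ig_i=0$ as a germ at $a$.
\end{enumerate}
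\end{lemma}

\begin{proof}
Let $Z_1\subsetneq Z$ be Zariski closed. Then $M\cap Z_1$ is semialgebraic of dimension at most $n-2$, and so is its image under $\nu$. Hence the directions with $a(\xi)\in Z_1$ form a thin set. This allows us to assume $a\in Z_0$.

It also gives (3). On the Galois closure of the covering $\pi^{-1}(Z_0)\to Z_0$, the conjugates of $g$ are regular functions. The zero set of each nonzero rational combination of them projects to a proper subvariety of $Z_0$, and there are countably many such combinations.

Every tangent hyperplane of $M$ belongs to $Z^\vee$. These hyperplanes have all real directions, so $Z^\vee$ is a hypersurface. A proper subvariety of $Z^\vee$ has dimension at most $n-2$, so the real directions of its members form a thin set. By Theorem \ref{bidual}, we may therefore assume that $H_{\xi,c}$ is tangent to $Z_0$ only at $a$, and nondegenerately. This proves (1), and it proves (2) on $\pi^{-1}(Z_0)$.

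By generic smoothness, $Y\setminus\pi^{-1}(Z_0)$ is a finite union of smooth irreducible locally closed sets $S$ with two properties. Each $S$ lies in one stratum of $(Y,B)$, and $\pi$ is a submersion from $S$ to the smooth locus of $W_S=\overline{\pi(S)}$. A hyperplane that is not transversal at some point of $S$ belongs to $W_S^\vee$. Since $W_S\neq Z$, biduality gives $W_S^\vee\neq Z^\vee$. So $W_S^\vee\cap Z^\vee$ is a proper subvariety of the irreducible hypersurface $Z^\vee$. Removing the corresponding directions completes the proof of (2).
\end{proof}

\subsection{A cycle homologous to zero}
Fix $\xi\notin\mathcal T$ and a small connected neighbourhood $U\subset Z_0$ of $a$ over which the covering is trivial. Fix $t_0<c$ close to $c$. The real sphere $M\cap H_{\xi,t_0}$ lies in $U$, and by the analytic Morse lemma it is the vanishing sphere of $\ell=\ell_\xi$ at $a$. Its lifts to the $d$ sheets, oriented through $\pi$, are the vanishing cycles $\delta_1,\ldots,\delta_d\subset Y_{t_0}^\circ$.

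\begin{prop}\label{null}
Let $\omega$ be a polynomial $(n-1)$-form whose restriction to $M$ is nonzero at $a$, and suppose that $\rho_{g\omega}(\xi,\cdot)$ is algebraic on $I_\xi$. Then there are $n_1,\ldots,n_d\in\Q$ such that
\[
\sum_{i}n_ig_i=0\ \text{ on }U,\qquad\text{and}\qquad \delta_1-\sum_in_i\delta_i=0\ \text{ in }H_{n-2}(Y_{t_0},\Q).
\]
\end{prop}

\begin{proof}
By Lemma \ref{general}, $H_{\xi,t}$ is transversal everywhere for all $t$ outside a finite set $\Sigma\subset\C$. The group $\Gamma=\pi_1(\C\setminus\Sigma,t_0)$ acts on
\[
\mathcal H^\circ=H_{n-2}(Y_{t_0}^\circ,\Q)\qquad\text{and}\qquad\mathcal H=H_{n-2}(Y_{t_0},\Q),
\]
and the small loop around $c$ acts by \eqref{PL}. Let $\mathcal V^\circ\subset\mathcal H^\circ$ be the span of the $\Gamma$-orbit of $\delta_1$, and let $\mathcal V$ be its image in $\mathcal H$.

We first show that $\delta_1\in L(\mathcal V)$. For $\gamma\in\mathcal H$ we have
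\[
\langle\gamma,L\gamma\rangle=\sum_i\langle\gamma,\delta_i\rangle^2.
\]
So the kernel of $L$ on $\mathcal H$ is the orthogonal complement of the span of the $\delta_i$. By Poincar\'e duality, the rank of $L$ equals the dimension of this span. Hence $L(\mathcal H)$ is the whole span, and it contains $\delta_1$. By Theorem \ref{Deligne}, $\mathcal H=\mathcal V\oplus\mathcal V'$ with $\mathcal V'$ stable under $\Gamma$. Both summands are stable under $L$, and therefore
\[
\delta_1\in\mathcal V\cap L(\mathcal H)=L(\mathcal V).
\]

Choose $\gamma\in\mathcal V^\circ$ such that $L\gamma$ and $\delta_1$ have the same image in $\mathcal H$, and put $n_i=\langle\gamma,\delta_i\rangle$. The second assertion holds by this choice.

For $\beta\in\mathcal H^\circ$, let $P_\beta$ be the germ at $t_0$ of the period $\int_{\beta_t}g\omega/d\ell$. By \eqref{GL}, $P_{\delta_1}=\rho_{g\omega}(\xi,\cdot)$, which is algebraic. The germ $P_\gamma$ is a linear combination of its analytic continuations, so it is algebraic as well. Continuing it $k$ times around $c$ gives $P_\gamma\pm kP_{L\gamma}$. An algebraic function has finitely many branches, so $P_{L\gamma}=0$. This means that
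\[
\int_{M\cap H_{\xi,t}}\Big(\sum_in_ig_i\Big)\frac{\omega}{d\ell}=0\qquad\text{for }t_0\leq t<c.
\]

For $t$ close to $c$, the form $\omega/d\ell$ has constant nonzero sign on the sphere $M\cap H_{\xi,t}$, and this sphere shrinks to $a$. Dividing by $\int\omega/d\ell$ and letting $t\to c$, we obtain $\sum n_ig_i(a)=0$. The first assertion now follows from Lemma \ref{general}(3).
\end{proof}

\subsection{Rigidity of the body and of the density}
The passage from a cycle homologous to zero to a polynomial is the argument behind Petrovsky's criterion for lacunas \cite{ABG}.

\begin{thm}\label{master}
Let $\xi\notin\mathcal T$, and let $\omega$ be a polynomial $(n-1)$-form whose restriction to $M$ is nonzero at $a(\xi)$. If $\rho_{g\omega}(\xi,\cdot)$ is algebraic on $I_\xi$, then $K$ is an ellipsoid and $g$ is rational on $M$.
\end{thm}

\begin{proof}
The function $g$ satisfies an equation $b_0g^e+b_1g^{e-1}+\cdots+b_e=0$ on $M$, with real polynomials $b_j$ and $b_0|_M\neq0$. Then $b_0g$ is integral over $\C[x]$, so it is regular on the smooth variety $Y\setminus E$. With $\omega_0$ as in \eqref{omega0}, the form
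\[
\Theta=b_0g\,\omega_0
\]
is regular on $Y\setminus E$. It is also a nonzero analytic form on $M$. Choose $N\geq1$ that bounds its pole orders along the components of $E$.

Let $n_i$ be given by Proposition \ref{null}, and let $(\xi',t')$ be real and close to $(\xi,t_0)$. The hyperplane $H'=H_{\xi',t'}$ is still transversal everywhere. The sphere $M\cap H'$ still lies in $U$, and its lifts $\delta_i'$ vary continuously with $H'$. Hence
\[
\varepsilon'=\delta_1'-\sum_in_i\delta_i'
\]
is zero in $H_{n-2}(Y_{H'},\Q)$. Since $\sum n_ig_i=0$ on $U$, we have
\[
\int_{\varepsilon'}\frac{\Theta}{d\ell_{\xi'}}=\int_{M\cap H'}\Big(g_1-\sum_in_ig_i\Big)\frac{b_0\omega_0}{d\ell_{\xi'}}=\rho_\Theta(\xi',t').
\]
By \eqref{Leray},
\[
\partial_t^N\rho_\Theta(\xi',t')=\frac{N!}{2\pi i}\int_{\tau(\varepsilon')}\frac{\Theta}{(\ell_{\xi'}-t')^{N+1}}.
\]

The function $(\ell_{\xi'}-t')^{-1}$ is regular on $Y\setminus Y_{H'}$ and vanishes along $E$. So the integrand is a regular form of top degree on all of $Y\setminus Y_{H'}$, and in particular it is closed there. The tube $\tau(\varepsilon')$ is homologous to zero in $Y\setminus Y_{H'}$. The integral therefore vanishes.

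Thus $\partial_t^N\rho_\Theta=0$ on a nonempty open subset of $\mathcal O$. By analyticity it vanishes on all of $\mathcal O$. Proposition \ref{poly} shows that $K$ is an ellipsoid and that $b_0g\,\omega_0$ is a polynomial multiple of $du$. Since $\omega_0/du$ is a nonzero affine function, $g$ is rational on $M$.
\end{proof}

\section{Surface area}

\subsection{Even dimensions}
We use a one-variable form of the reflection argument of Newton and Vassiliev \cite{AV,V15}. Write $t_\pm=\max(\pm t,0)$. We say that a locally integrable function on $\R$ has {\it half-integer singularities} if it is smooth outside a finite set and satisfies the following condition at each point $c$ of that set. For every $r$, it is near $c$ the sum of a $C^r$ function and a finite linear combination of the functions $(t-c)_\pm^{k-1/2}$, $k\geq0$. This class is closed under taking primitives and under multiplication by smooth functions.

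\begin{lemma}\label{even}
\begin{enumerate}
\item Let $n$ be even, let $\Omega$ be a smooth density on a closed hypersurface $M$, and let $\ell_\xi|_M$ be a Morse function. Then $\rho_\Omega(\xi,\cdot)$ has half-integer singularities.
\item Let $f$ be a continuous algebraic function on $\R$ with half-integer singularities. If $f$ is constant near $-\infty$ and near $+\infty$, then the two constants are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By a partition of unity, we may assume that $\Omega$ is supported near one critical point, with critical value $c$. By the stationary phase formula \cite[Theorem 7.7.5]{Hormander}, the Fourier transform of $\rho_\Omega(\xi,\cdot)$ has expansions
\[
e^{-ic\lambda}\sum_{j\geq0}a_j^\pm|\lambda|^{-(n-1)/2-j}\qquad(\lambda\to\pm\infty).
\]
None of these exponents is an integer. For $\lambda\neq0$, the Fourier transform of $t_\pm^{z-1}$ is
\[
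\Gamma(z)\,e^{\mp i\pi z\operatorname{sgn}(\lambda)/2}\,|\lambda|^{-z}.
\]
When $z$ is not an integer, a combination of these two functions matches any given pair of coefficients $a_j^\pm$. We subtract finitely many such combinations, cut off away from $c$. The remainder has a Fourier transform that decays to any prescribed order, so it is of class $C^r$.

(2) Let $c_1<\cdots<c_m$ be the singular points, and let $f_0,\ldots,f_m$ be the restrictions of $f$ to the complementary intervals. These are Nash functions, and they extend holomorphically to a common strip $0<\operatorname{Im}t<\eta$.

The Puiseux series of $f_{j-1}$ and $f_j$ at $c_j$ are their asymptotic expansions. So both are series in $(t-c_j)^{1/2}$, and their terms with integer exponents agree. Hence $J_j=f_{j-1}-f_j$ changes sign under continuation around $c_j$. In a finite Galois extension of $\C(t)$ containing all the $f_j$, the element $J_j$ is conjugate to $-J_j$, so its trace is zero. The constant $f_0-f_m=\sum_jJ_j$ then has trace zero, and so it vanishes.
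\end{proof}

\subsection{Convex hypersurfaces}
Let $e_j$ be the $j$-th elementary symmetric function of the principal curvatures. Thus $e_0=1$, and $e_{n-1}$ is the Gauss curvature.

\begin{thm}\label{curv}
Let $n$ be odd, let $K\subset\R^n$ be a smooth convex body, and let $j$ be even with $0\leq j\leq n-1$. If $\rho_{e_j\sigma}(\xi,\cdot)$ is algebraic on $I_\xi$ for a non-thin set of directions, then $K$ is a ball.
\end{thm}

\begin{proof}
The measure $e_j\sigma$ is positive. By Sard's theorem, almost every direction is the outer normal at a point where all principal curvatures are positive. Hence the support of $e_j\sigma$ has convex hull $K$, and $K$ is semialgebraic by Theorem \ref{semialg}.

Now $e_j\sigma=g\,\omega_0$ with the nonzero Nash function
\[
g=\frac{e_j}{(x-x_*)\cdot\nu}.
\]
Some of the given directions lie outside the thin set of Theorem \ref{master}. So $K$ is an ellipsoid and $g$ is rational on $M$.

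After a rigid motion, $M=\{\sum x_i^2/a_i^2=1\}$. Put $x_i=a_iu_i$ and $q(u)=\sum u_i^2/a_i^2$. Then $\nu_i=u_i/(a_i\sqrt q)$. The shape operator is $q^{-1/2}\,\Pi D\Pi$, where $D=\operatorname{diag}(a_i^{-2})$ and $\Pi$ is the orthogonal projection to the tangent space. The entries of $\Pi$ are rational. Since $j$ is even, $e_j$ is rational.

Thus $g$ is a nonzero rational multiple of $\sqrt q$, so $\sqrt q$ is rational. Lemma \ref{sqrt} gives $\sqrt q=\alpha+\beta\cdot u$ on $\Sph^{n-1}$. The left side is even in $u$, so $\beta=0$. Therefore $q$ is constant on $\Sph^{n-1}$, and all the $a_i$ are equal.
\end{proof}

\subsection{Main result}

\begin{thm}\label{area}
\begin{enumerate}
\item If $n$ is even, there is no area-integrable hypersurface in $\R^n$.
\item If $n=3$, or if $n$ is odd and $M$ is convex, then $M$ is area-integrable if and only if it is a round sphere.
\item For every odd $n\geq5$ there is a non-convex $M\subset\R^n$ for which $S_M$ is algebraic in all of its variables.
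\end{enumerate}
\end{thm}

\begin{proof}
We have $\partial_tS_M=-\rho_\sigma$. By Sard's theorem, $\ell_\xi|_M$ is a Morse function for almost every $\xi$.

(1) For such $\xi$, the function $S_M(\xi,\cdot)$ is continuous, and it has half-integer singularities by Lemma \ref{even}(1). It equals $\sigma(M)>0$ near $-\infty$ and $0$ near $+\infty$. By Lemma \ref{even}(2) it is not algebraic.

(2) For the unit sphere and a unit vector $\xi$, we have $\rho_\sigma=|\Sph^{n-2}|(1-t^2)^{(n-3)/2}$ on $(-1,1)$. So spheres are area-integrable for odd $n$. For convex $M$, the converse is the case $j=0$ of Theorem \ref{curv}.

It remains to show that an area-integrable surface in $\R^3$ is convex. The argument parallels the parity condition for volumes in \cite{AV}. Suppose that the Gauss curvature is negative somewhere. The normals at such points fill an open set of directions. We can therefore choose $\xi$ so that $S_M(\xi,\cdot)$ is algebraic and $\ell_\xi|_M$ is a Morse function with a saddle, say at the level $c$.

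As $t\to c$, each saddle on this level contributes to $\rho_\sigma(\xi,t)$ a term asymptotic to a positive multiple of $\log(1/|t-c|)$. All other contributions are bounded. But a nonzero algebraic function is asymptotic to a multiple of a power of $|t-c|$, which is a contradiction. So the curvature is nonnegative, and $M$ is convex by the theorem of Chern and Lashof \cite{CL}.

(3) We use the tubes that Vassiliev considered for the volume problem \cite{V20}. Let $m=n-3$, which is even and at least $2$, and let $0<\epsilon<1$. Put
\[
M=\{(x,y)\in\R^3\times\R^m:(|x|-1)^2+|y|^2=\epsilon^2\}\cong\Sph^2\times\Sph^m.
\]
Write $x=r\theta$ and $y=\epsilon u'$, where $\theta\in\Sph^2$, $u=(u_0,u')\in\Sph^m$ and $r=1+\epsilon u_0$. The area element is $\epsilon^mr^2\,d\theta\,du$.

Let $\xi=(\alpha,\beta)$ with $\alpha\neq0$. By Archimedes' theorem, $\alpha\cdot\theta$ is uniformly distributed on $[-|\alpha|,|\alpha|]$. Integration over $\theta$ gives
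\[
S_M(\xi,t)=\frac{2\pi\epsilon^m}{|\alpha|}\sum_{\pm}\pm\int_{\Sph^m}(1+\epsilon u_0)\,\big(\lambda_\pm\cdot u\pm|\alpha|-t\big)_+\,du,\qquad\lambda_\pm=\epsilon(\pm|\alpha|,\beta).
\]
Put $v=\lambda_\pm\cdot u/|\lambda_\pm|$. The mean of $u_0$ on a level set of $v$ is $\pm|\alpha|v/|\xi|$. The variable $v$ has the density $|\Sph^{m-1}|(1-v^2)^{(m-2)/2}$, which is a polynomial. Each integral is thus the integral of a polynomial in $v$ over an interval, with coefficients and endpoints semialgebraic in $(\xi,t)$. So $S_M$ is semialgebraic for $\alpha\neq0$, and by continuity for all $\xi\neq0$. Hence it is algebraic.
\end{proof}

\section{Spaces of constant curvature}

\subsection{Reduction to the boundary}
Let $K\subset\mathbb M_\kappa^n$ be a smooth convex body and let $\xi$ be a unit vector. For $m\in\{n,n+1\}$, let $\mu_m$ be the measure $s^{-m/2}dx$ on $K$, and write $\rho_m=\rho_{\mu_m}(\xi,\cdot)$. The determinant of the metric \eqref{model} is $s^{-n-1}$, and that of its restriction to $H_{\xi,t}$ is $(1+\kappa t^2)s^{-n}$. Therefore
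\begin{equation}\label{AV}
A_\kappa=\sqrt{1+\kappa t^2}\;\rho_n,\qquad \partial_tV_\kappa=-\rho_{n+1}.
\end{equation}

Consider the vector field $X=\xi+\kappa\,\ell_\xi(x)\,x$ and the polynomial form $\omega_\xi=\iota_X(dx_1\wedge\cdots\wedge dx_n)$. We have
\[
X\ell_\xi=1+\kappa\ell_\xi^2,\qquad Xs=2\kappa\ell_\xi s,\qquad \dv(s^{-m/2}X)=(n+1-m)\kappa\,\ell_\xi\,s^{-m/2}.
\]
We apply the divergence theorem to $\varphi(\ell_\xi)s^{-m/2}X$ for test functions $\varphi$. This gives
\begin{equation}\label{boundary}
\rho_{s^{-m/2}\omega_\xi}(\xi,\cdot)=-\big((1+\kappa t^2)\rho_m\big)'+(n+1-m)\kappa t\,\rho_m
\end{equation}
as distributions on $\R$. At a maximum point of $\ell_\xi$ we have $X\cdot\nu=1+\kappa h(\xi)^2>0$, so $\omega_\xi|_M$ is nonzero there.

\begin{lemma}\label{ellipsoid}
Let $n$ be odd and $m\in\{n,n+1\}$. If $\rho_m$ is algebraic on $I_\xi$ for a non-thin set of directions, then $K$ is an ellipsoid in the model \eqref{model}, and $s^{-m/2}$ is rational on $\partial K$.
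\end{lemma}

\begin{proof}
By Theorem \ref{semialg}, $K$ is semialgebraic. The thin set of Theorem \ref{master} for $g=s^{-m/2}$ does not depend on the form $\omega$. Choose one of the given directions outside it. The left side of \eqref{boundary} is algebraic on $I_\xi$, so that theorem applies with $\omega=\omega_\xi$.
\end{proof}

For $\kappa=\pm1$, the map $x\mapsto(z_0,z)=(1,x)/\sqrt s$ identifies $\mathbb M_\kappa^n$ with
\[
\mathcal Q=\{z_0^2+\kappa|z|^2=1,\ z_0>0\}.
\]
In these coordinates the isometries are linear.

\subsection{Section volumes}

\begin{thm}\label{sections}
Let $n$ be odd and let $K\subset\mathbb M_\kappa^n$ be a smooth convex body. Then $A_\kappa(\xi,\cdot)$ is algebraic for a non-thin set of directions if and only if $K$ is an ellipsoid {\rm(}for $\kappa=0${\rm)} or a geodesic ball {\rm(}for $\kappa=\pm1${\rm)}.
\end{thm}

\begin{proof}
Suppose that $A_\kappa(\xi,\cdot)$ is algebraic for a non-thin set of directions. By \eqref{AV} and Lemma \ref{ellipsoid} with $m=n$, the body $K$ is an ellipsoid. Since $n$ is odd, $\sqrt s$ is rational on $M$. Lemma \ref{sqrt} gives $\sqrt s=\alpha+\beta\cdot x$ on $M$.

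For $\kappa=\pm1$, this says that $M$ lies in the section of the sphere or of the upper hyperboloid by the hyperplane $\alpha z_0+\beta\cdot z=1$. Such a section is a geodesic sphere, a horosphere, an equidistant hypersurface or a totally geodesic hypersurface. It is connected, and $M$ is open and closed in it, so the two coincide. Since $M$ is a compact subset of $\mathcal Q$, it is a geodesic sphere.

Conversely, the section function of a Euclidean ellipsoid is polynomial on $I_\xi$ for odd $n$. Now take a hyperbolic ball of radius $R$ and a hyperplane at distance $D$ from its centre. The section is a ball of radius $r$, where $\cosh r=\cosh R/\cosh D$, and $\cosh D$ is algebraic in $(\xi,t)$. The volume of the section is $|\Sph^{n-2}|\int_0^r\sinh^{n-2}v\,dv$. This is a polynomial in $\cosh r$, because $n-2$ is odd. The spherical case is the same, with $\cos$ and $\sin$.
\end{proof}

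\subsection{Cut-off volumes}

\begin{thm}\label{curvedvolume}
Let $\kappa=\pm1$ and $n\geq2$. There is no smooth convex body in $\mathbb M^n_\kappa$ for which $V_\kappa$ is an algebraic function of $(\xi,t)$.
\end{thm}

\begin{proof}
Suppose that $K$ is such a body. Since $V_\kappa(\lambda\xi,\lambda t)=V_\kappa(\xi,t)$ for $\lambda>0$, the function $V_\kappa(\xi,\cdot)$ is algebraic for almost every unit vector $\xi$.

Let $n$ be even. Choose such a $\xi$ for which $\ell_\xi|_M$ is a Morse function. By \eqref{boundary} with $m=n+1$ and Lemma \ref{even}(1), the function $(1+\kappa t^2)\rho_{n+1}$ has half-integer singularities. Since $1+\kappa t^2>0$ on its support, so do $\rho_{n+1}$ and $V_\kappa(\xi,\cdot)$. The latter takes different constant values near $-\infty$ and $+\infty$. This contradicts Lemma \ref{even}(2).

Let $n=2k+1$. By Lemma \ref{ellipsoid}, $K$ is an ellipsoid. Let $f$ be the quadratic form of signature $(1,n)$ in $(z_0,z)$ that is positive on the interior of $K$ and zero on $M$. It attains its maximum over $K\subset\mathcal Q$ at an interior point, which we move to $(1,0)$ by an isometry. Then $f$ has no terms $z_0z_i$. After a further rotation,
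\[
K=\Big\{\sum x_i^2/a_i^2\leq1\Big\},\qquad\text{with all }a_i<1\text{ if }\kappa=-1.
\]
Isometries act linearly on $(\xi,t)$, so $V_\kappa$ is still algebraic on $\mathcal O$. It is smooth there, hence Nash. In particular, it is algebraic in $t$ for $\xi=(1,0,\ldots,0)$.

For this direction, the section $K\cap H_{\xi,t}$ has radial function $R$ with
\[
R^2=R_0(\theta)^2(1-t^2/a_1^2),\qquad\theta\in\Sph^{2k-1},
\]
where $R_0$ is the radial function of the central section. Put $b=1+\kappa t^2$. From the identity
\[
\frac{d}{dr}\Big(\frac{r^2}{b+\kappa r^2}\Big)^k=\frac{2kb\,r^{2k-1}}{(b+\kappa r^2)^{k+1}}
\]
we obtain
\[
\rho_{n+1}(t)=\frac{F(t^2)}{1+\kappa t^2},\qquad F(w)=\frac1{2k}\int_{\Sph^{2k-1}}\left(\frac{R_0^2\,(1-w/a_1^2)}{1+\kappa w+\kappa R_0^2\,(1-w/a_1^2)}\right)^kd\theta.
\]

The denominator in the integrand is a real affine function of $w$. Its value at $w=0$ is $1+\kappa R_0^2>0$, so it has no non-real zero. Its value at $w=-\kappa$ is $\kappa R_0^2(1+\kappa/a_1^2)\neq0$. Hence $F$ is holomorphic on the union of the upper half-plane with small discs around $0$ and $-\kappa$, and
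\[
F(-\kappa)=\frac{\kappa^k\,|\Sph^{2k-1}|}{2k}\neq0.
\]
Thus $\rho_{n+1}$ continues through the first quadrant to a function with a simple pole at $t=\sqrt{-\kappa}$. Its primitive $-V_\kappa$ has a logarithmic branch point there, so it is not algebraic. This is a contradiction.
\end{proof}

\end{document}
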